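\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Proof of dynamic ultrametricity in driven finite dimensional spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Edwards-Anderson spin glasses driven by asymmetric couplings become dynamically ultrametric in the limit of low temperature. The result holds in infinite volume, in every dimension $d\ge2$ and for arbitrarily weak drive. It covers the bond diluted hypercubic lattice up to a concentration strictly above the percolation threshold, and undiluted decorated lattices. The stationary correlation converges, uniformly at long times, to a continuous and strictly decreasing function of $T\ln t$. Logarithmic scaling and the triangular relation follow. With Gaussian couplings and no drive, the infinite cluster is instead frozen on all these time scales. Earlier evidence in finite dimensions was numerical, and inconclusive for $d=3$. The limit of small drive at fixed temperature, and the undiluted hypercubic lattice, remain open.
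\end{abstract}

\section{Introduction}

The equilibrium states of a mean field spin glass form a tree. The overlaps of any three of them satisfy
\begin{equation}
q^{ac}\ge\min\{q^{ab},q^{bc}\},
\end{equation}
a property known as ultrametricity~\cite{rtv}, which is now a theorem for generic mean field Hamiltonians~\cite{pan}. The mean field theory of aging predicts a counterpart in time~\cite{ck,fm}: the correlations at three long times $t_1>t_2>t_3$ obey
\begin{equation}\label{triangle}
C(t_1,t_3)=\min\{C(t_1,t_2),C(t_2,t_3)\}.
\end{equation}
For short range models this relation has been studied by simulation. An indirect test in three dimensions was favourable~\cite{frt}, while direct tests on aging data were not~\cite{jim,jau}.

Berthier, Barrat and Kurchan~\cite{bbk} proposed to make the dynamics stationary with a weak non-conservative force. They observed that (\ref{triangle}) then follows from a logarithmic scaling law,
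\begin{equation}\label{logscaling}
C(t)\simeq f\!\left(\frac{\ln t}{\ln\tau}\right),\qquad \tau\to\infty .
\end{equation}
Their data in three dimensions were also compatible with a single time scale. Stariolo~\cite{st} simulated the four dimensional Edwards-Anderson model with asymmetric couplings, at linear size 10 and $T\approx T_c/2$. He reported three signatures: scaling in $t/\tau$ fails, (\ref{logscaling}) works, and the correlations flow towards (\ref{triangle}).

Later work derived dynamic ultrametricity in the critical trap model~\cite{bb}, examined it under slowly evolving disorder~\cite{cckm}, and found static ultrametricity in short range models with infinitely many spin components~\cite{vkl}. Grodzinski, Jack and Loos~\cite{gjl} showed that sufficiently dense antagonistic bonds destroy ferromagnetic order, and asked when non-reciprocity destabilizes a spin glass. To our knowledge, no proof of (\ref{triangle}) or (\ref{logscaling}) has been published for a driven short range Ising spin glass.

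In this letter we prove all three signatures for such models, in every dimension $d\ge2$. We treat infinite lattices, all stationary states and any nonzero drive. Our setting differs from that of~\cite{st} in three ways. The time $\tau$ diverges because $T\to0$ at fixed drive. The asymmetric part of the couplings is Gaussian. The lattice is diluted or decorated, or is a bar of arbitrary width. The key observation is that any asymmetry cuts the flow of information on a positive density of bonds, and does so on all time scales at once. This allows us to control a percolating cluster that would be frozen without the drive.

\section{Diluted and decorated Edwards-Anderson spin glasses}

Ising spins $s_i=\pm1$ occupy the sites of one of the following lattices, with $d\ge2$:
\begin{itemize}
\item[(a)] $\Z^d$, each bond being occupied independently with probability $p>0$;
\item[(b)] $\Z^d$ with each bond replaced by a chain of $\ell$ bonds, all occupied;
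\item[(c)] the bar $\Z\times(\Z/W\Z)^{d-1}$ of any width $W\ge3$, with all bonds occupied.
\end{itemize}
The origin $0$ is always a site with $2d$ neighbours. We write $p_c\le1/2$ for the bond percolation threshold of $\Z^d$, and $\beta=1/T$. Without drive, summing over the interior spins of the chains in (b) gives the Edwards-Anderson model on the full lattice $\Z^d$, with independent couplings $J'$ given by $\tanh\beta J'=\prod\tanh\beta J$.

The drive has the form used in~\cite{ms,st}. To each ordered pair of neighbours we attach
\begin{equation}
\tilde J_{ij}=\frac{(1-\epsilon)J^{(S)}_{ij}+\epsilon J^{(NS)}_{ij}}{\sqrt{1-2\epsilon+2\epsilon^2}} .
\end{equation}
The variables $J^{(S)}_{ij}=J^{(S)}_{ji}$ are independent and identically distributed, for instance $\pm1$ or Gaussian. The $J^{(NS)}_{ij}$ are independent standard Gaussians. For $0<\epsilon\le1$ the pair $(\tilde J_{ij},\tilde J_{ji})$ thus has an everywhere positive density. We set $J_{ij}=\tilde J_{ij}$ on occupied bonds and $J_{ij}=0$ elsewhere. Spin $i$ flips at the heat bath rate
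\begin{equation}\label{rate}
\frac{1}{1+e^{2\beta s_ih_i}},\qquad h_i=\sum_jJ_{ij}s_j .
\end{equation}
The autocorrelation is
\begin{equation}
C(t_1,t_2)=\overline{\langle s_0(t_1)s_0(t_2)\rangle},
\end{equation}
where brackets average over the dynamics and the bar over the disorder. The initial state is arbitrary and may depend on the couplings. In a stationary state we write $C(t_1-t_2)$.

\begin{theorem}\label{main}
Fix $d\ge2$, the law of $J^{(S)}$, and $0<\epsilon\le1$. There exist $p_*>p_c$ and $\ell_0<\infty$ such that the following holds in case (a) with $p<p_*$, in case (b) with $\ell\ge\ell_0$, and in case (c).

There is a continuous, strictly decreasing function $F:[0,\infty)\to(0,1]$, with $F(\infty)=0$, such that
\begin{equation}\label{limit}
\lim_{T\to0}\ \sup\ \bigl|C(t_1,t_2)-F\bigl(T\ln(t_1-t_2)\bigr)\bigr|=0 .
\end{equation}
The supremum is over all initial states, all $t_2\ge t_w$ and all $t_1-t_2\ge t_0$. Here $t_0(T)$ and $t_w(T)$ are any functions with $t_0\to\infty$ and $T\ln t_w\to\infty$.

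For $p_c<p<p_*$ the statement also holds, with another such $F$, when the disorder is conditioned on the origin lying in the infinite cluster.
\end{theorem}

Every stationary state is covered, since for such a state the waiting time plays no role. For Gaussian $J^{(S)}$ and $\epsilon\le1/2$, the proof gives $p_*-p_c\ge c_d\,\epsilon^{4d-1}$ and $\ell_0\le c_d^{-1}\epsilon^{-3}$ with $c_d>0$. We have not tried to optimize these bounds.

The theorem shows first that the correlation develops a plateau at $q=F(0)$, on which it stays while $t\to\infty$ and $T\ln t\to0$. Next, let $0<C_1<C_2<q$. The times beyond $t_0$ at which the correlation takes these values satisfy
\begin{equation}
T\ln\frac{t(C_1)}{t(C_2)}\longrightarrow F^{-1}(C_1)-F^{-1}(C_2)>0 .
\end{equation}
Scaling in $t/\tau$ is therefore impossible. The logarithmic law (\ref{logscaling}) holds instead, with $\ln\tau=u_*/T$ and $f(y)=F(u_*y)$, where $u_*=F^{-1}(q/2)$.

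The triangular relation follows as well. For $t,t'\ge t_0$, the numbers $T\ln(t+t')$ and $T\ln\max\{t,t'\}$ differ by at most $T\ln2$. Since $F$ is decreasing and uniformly continuous,
\begin{equation}\label{exact}
\lim_{T\to0}\ \sup\ \bigl|C(t_1,t_3)-\min\{C(t_1,t_2),C(t_2,t_3)\}\bigr|=0 .
\end{equation}
The supremum is over all initial states, $t_3\ge t_w$, $t_1-t_2\ge t_0$ and $t_2-t_3\ge t_0$. The two time differences need not be widely separated.

The relaxation of the infinite cluster is caused by the drive, as the next result shows.

\begin{theorem}\label{frozen}
Let $\epsilon=0$ and let $J^{(S)}$ be standard Gaussian. Consider the equilibrium dynamics on periodic samples of linear size $L$ of any of the lattices (a)--(c), with any $p$ or $\ell$. Let $P_\infty$ be the probability that the origin lies in an infinite occupied cluster. Then for every $u>0$,
\[
\liminf_{T\to0}\ \liminf_{L\to\infty}\ \inf_{t\le e^{u/T}}C(t)\ \ge\ P_\infty .
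\]
\end{theorem}

In cases (b) and (c) we have $P_\infty=1$, so without drive there is no relaxation at all on these time scales.

It is an old idea that a continuous distribution of barriers produces scaling in $T\ln t$~\cite{ps,fh}, and barriers on percolation clusters were studied in~\cite{henley}. For finite Markov chains, the description of low temperature time scales by spanning forests is due to Wentzell and Freidlin~\cite{fw}. The difficulty here is to reduce an infinite, connected and irreversible system to finite chains, uniformly in time. We first find the finite set of spins on which $s_0$ effectively depends. We then show that the other spins can be neglected, and finally compute the limit.

\paragraph{Followers.}
Put $\|k\|=\sum_l|J_{kl}|$. We say that $j$ \emph{obeys} its neighbour $k$ if
\begin{equation}\label{obey}
g_j:=|J_{jk}|-\sum_{l\ne k}|J_{jl}|>2\|k\| .
\end{equation}
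A site obeys at most one neighbour, and none if the couplings are symmetric. Call $j$ a \emph{follower}, with \emph{leader} $k$, if $j$ obeys $k$ and $k$ obeys nobody.

A follower \emph{listens} only to its leader. Any other site listens to all sites joined to it by occupied bonds. Let $\Lambda$ consist of the origin and all sites reached from it by successive listening steps.

\begin{lemma}\label{finite}
There exist $p_*>p_c$ and $\ell_0<\infty$ such that $\Lambda$ is almost surely finite in the three cases of Theorem~\ref{main}.
\end{lemma}

The strict shift of the threshold is in the spirit of Aizenman and Grimmett~\cite{ag}, but we give a direct argument.

\begin{proof}
Call the oriented bond $(k,j)$ \emph{marked} if $|\tilde J_{jk}|>12d\epsilon$ and all the other variables $\tilde J$ on bonds touching $k$ or $j$, in both orientations, have modulus in $[\epsilon,2\epsilon]$. Marks have positive probability and are independent of the occupation of bonds.

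Suppose $(k,j)$ is marked and occupied. Then $g_j>8d\epsilon\ge2\|k\|$, so $j$ obeys $k$. For every occupied bond $(k,l)$ we have $|J_{kl}|\le2\epsilon\le2\|l\|$, so $k$ obeys nobody. Thus $j$ listens only to $k$, and a self-avoiding listening path that uses $(k,j)$ ends at $j$. If $\Lambda$ is infinite, it contains an infinite self-avoiding listening path from $0$. It therefore suffices to exclude infinite self-avoiding paths of occupied, unmarked oriented bonds.

\emph{Case (a).} Let $p\le3/4$ and let $\mu$ be the probability of a mark. Declare each oriented bond \emph{armed} independently with probability $1/4$. Grow a set from $\{0\}$ by testing, one at a time, the oriented bonds $(k,j)$ that leave it. The test succeeds, and $j$ is added, if the bond is occupied and is not both marked and armed. Each unoriented bond is tested at most once. If the process stops, no occupied unmarked bond leaves the final set.

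Given $\tilde J$, the likelihood of the past outcomes is a product with one factor per test. A success contributes $p$ or $3p/4$, and a failure contributes $1-p$ or $1-3p/4$, according to the mark. Changing a mark changes its factor by a ratio of at most $2$.

Let $(k,j)$ be the next bond to be tested, and let $B$ be the set of bonds touching $k$ or $j$. The bonds of $B$ have $4d$ endpoints in all, so the variables $\tilde J$ on $B$ affect the marks of at most $8d^2$ tested bonds. As these variables vary with the others held fixed, the likelihood varies by a ratio of at most $2^{8d^2}$. The mark of $(k,j)$ depends only on these variables. By Bayes' formula, its probability given the past outcomes is at least $2^{-8d^2}\mu$. The test therefore succeeds with conditional probability at most
\[
p'=p\,\bigl(1-2^{-8d^2-2}\mu\bigr).
\]
Generate the outcomes from independent uniform variables attached to the bonds. This places the explored set inside the cluster of the origin in bond percolation with parameter $p'$. It is finite if
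\[
p<p_*:=\min\bigl\{3/4,\ p_c/(1-2^{-8d^2-2}\mu)\bigr\}.
\]

\emph{Case (b).} A chain contains $\lfloor\ell/3\rfloor$ disjoint triples of consecutive bonds. Their middle bonds are marked in a given direction independently, each with some probability $\mu_1>0$. A chain can thus be crossed in at least one direction with probability at most $2(1-\mu_1)^{\lfloor\ell/3\rfloor}$. These events are independent for different chains, and the bound is below $p_c$ for large $\ell$.

\emph{Case (c).} With positive probability, all bonds from one cross section to the next are marked in the outward direction. By independence this happens almost surely somewhere on each side of the origin.
\end{proof}

For Gaussian $J^{(S)}$, a bond entering a mark has its couplings in the required ranges with probability at least $c_d\epsilon$, as one sees by imposing $|J^{(S)}|\le\epsilon$. A mark involves $4d-1$ bonds in case (a) and three in case (b). This gives the bounds quoted after Theorem~\ref{main}.

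\paragraph{The reduced chain.}
Fix couplings for which $\Lambda$ is finite. Define a Markov chain on $\{\pm1\}^\Lambda$ as follows. A follower $j$ with leader $k$ flips at rate $1$ if $J_{jk}s_js_k<0$, and at rate $0$ otherwise. Every other spin flips at the rate (\ref{rate}), which involves only spins of $\Lambda$.

This chain is irreducible. Indeed, the followers can be given any values, one at a time, by flipping their leaders, and the other spins can then be set freely. Its stationary law $\pi$ is invariant under global spin reversal. Let $c(t)$ be its stationary autocorrelation of $s_0$.

We need two estimates on finite chains. Let $\cL$ be an irreducible generator on $n\ge2$ states, with rates $r(y,z)$ and resolvent $R_\lambda=(\lambda-\cL)^{-1}$. Norms are supremum norms, and $K$ denotes constants depending only on $n$. We use two classical facts.

The first is the matrix forest theorem~\cite{chaiken,ca}. Consider spanning forests of the state space with edges directed towards the roots, and weight each forest by the product of its rates. Let $a_m$ be the total weight of the forests with $m$ roots. Let $a_m(x,y)$ be the weight of those in which $x$ lies in the tree rooted at $y$. Then
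\begin{equation}\label{forest}
D(\lambda):=\det(\lambda-\cL)=\sum_{m=1}^na_m\lambda^m,\qquad
\lambda R_\lambda(x,y)=\frac{\sum_ma_m(x,y)\lambda^m}{D(\lambda)} .
\end{equation}
The matrices $\Pi_m(x,y)=a_m(x,y)/a_m$ are stochastic, and $\Pi_1(x,y)=\pi(y)$.

The second is the theorem of Dmitriev and Dynkin~\cite{dd}: every nonzero eigenvalue $\zeta$ of $-\cL$ satisfies $|\arg\zeta|\le\pi/2-\pi/n$.

\begin{lemma}\label{plateau}
We have $\|\cL e^{t\cL}\|\le K/t$. Moreover, fix $n$ and $m$, and take a sequence of generators and times such that $a_mt^{-m}/D(1/t)\to1$. Then $e^{t\cL}-\Pi_m\to0$ and $t^{-1}R_{1/t}-\Pi_m\to0$.
\end{lemma}

\begin{proof}
Let $|\arg\lambda|\le\vartheta:=\pi/2+\pi/(2n)$. The angle between $\lambda$ and a nonzero eigenvalue $\zeta$ of $-\cL$ is at most $\pi-\pi/(2n)$. Hence $|\lambda+\zeta|\ge(|\lambda|+|\zeta|)\sin(\pi/4n)$ for every eigenvalue. Taking the product gives $|D(\lambda)|\ge D(|\lambda|)/K$. The coefficients in (\ref{forest}) are nonnegative, so $\|\lambda R_\lambda\|\le K$ in this sector.

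Let $\Gamma$ consist of the arc $|z|=1$, $|\arg z|\le\vartheta$ and the two rays $\arg z=\pm\vartheta$, $|z|\ge1$. Put $M(z)=(z/t)R_{z/t}$. Then
\[
e^{t\cL}=\frac1{2\pi i}\int_\Gamma e^zM(z)\frac{dz}{z},\qquad
t\cL e^{t\cL}=\frac1{2\pi i}\int_\Gamma e^zM(z)\,dz .
\]
The second formula gives the first claim. If the $m$th term dominates $D(1/t)$, then (\ref{forest}) and $a_{m'}(x,y)\le a_{m'}$ give $M(z)-\Pi_m\to0$ for each fixed $z\ne0$. Taking $z=1$, and using dominated convergence in the first formula, gives the other claims.
\end{proof}

The spins outside $\Lambda$ perturb the reduced chain in a way that depends on the history. Relative perturbation bounds for stationary laws are well known~\cite{oc,sv}. We need one at given times, which also tolerates new transitions. Let $w(y,z)$ be the largest product of rates along a path of at most three steps from $y$ to $z$.

\begin{lemma}\label{stable}
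Suppose that all rates of $\cL$ are at most $1$. Let $X_t$ be a jump process on the same states, with jump intensities $r(X_t,z)+\rho_t(X_t,z)$ relative to a filtration $\cF_t$. If $|\rho_t(y,z)|\le\delta\,w(y,z)$, then for $\|\phi\|\le1$,
\[
\bigl|\E[\phi(X_{t'+t})\mid\cF_{t'}]-e^{t\cL}\phi(X_{t'})\bigr|\le K\delta\,[1+\ln(1+t)] .
\]
\end{lemma}

\begin{proof}
Let $0<\lambda\le1$ and $R=R_\lambda$. By (\ref{forest}), $R(x,v)$ is a ratio of two affine functions of $r(y,z)$ with nonnegative coefficients. Its logarithmic derivative with respect to $\ln r(y,z)$ therefore lies in $[-1,1]$. Since $\partial R(x,v)/\partial r(y,z)=R(x,y)[R(z,v)-R(y,v)]$, we obtain
\[
R(x,y)\,r(y,z)\,|R(z,v)-R(y,v)|\le R(x,v).
\]
The identity $R(\lambda-\cL)=1$ also gives $R(x,y)r(y,z)\le nR(x,z)$. Telescoping along a path of at most three steps yields
\begin{equation}\label{gradient}
R(x,y)\,w(y,z)\,|R(z,v)-R(y,v)|\le3n^2R(x,v).
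\end{equation}

Next we bound occupation times. Condition on $\cF_0$, with $X_0=x$. Put $\nu(y)=\E\int_0^\infty e^{-\lambda s}\mathbf 1_{\{X_s=y\}}ds$ and $\kappa=\max_y\nu(y)/R(x,y)$, which is finite. Dynkin's formula for $e^{-\lambda s}R(X_s,v)$, together with (\ref{gradient}), gives
\[
\nu(v)\le R(x,v)+\delta\sum_{y,z}\nu(y)\,w(y,z)\,|R(z,v)-R(y,v)|\le R(x,v)\,(1+K\delta\kappa).
\]
We may assume $K\delta\le1/2$, since otherwise the lemma is trivial. Then $\kappa\le2$. The same holds from any starting time. Thus, in an interval of length at most $1/\lambda$ that begins in state $x$, the expected time spent in $y$ is at most $2eR(x,y)$.

Now take $t'=0$ and put $\phi_s=e^{(t-s)\cL}\phi$. The difference to be bounded equals
\[
\E\int_0^t\sum_z\rho_s(X_s,z)\,[\phi_s(z)-\phi_s(X_s)]\,ds .
\]
Split $[0,t]$ into the blocks $2^a\le t-s\le2^{a+1}$, $a\ge0$, on which we take $\lambda=2^{-a}$, and the block $t-s\le1$, on which we take $\lambda=1$. On each block $\phi_s=R\psi_s$ with $\psi_s=(\lambda-\cL)\phi_s$. We have $\|\psi_s\|\le K\lambda$, by Lemma~\ref{plateau} or, on the last block, because the rates are bounded. Since $\sum_vR(x,v)=1/\lambda$, eq.~(\ref{gradient}) gives
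\[
w(y,z)\,|\phi_s(z)-\phi_s(y)|\le K/R(x,y),
\]
where $x$ is the state at the start of the block. By the occupation bound, each block contributes at most $K\delta$. There are at most $2+\log_2(1+t)$ blocks.
\end{proof}

\paragraph{Proof of Theorem~\ref{main}.}
In the first three steps the couplings are fixed and $\Lambda$ is finite.

\emph{Step 1: the limit of the reduced chain.} As $\beta\to\infty$, each nonzero rate is asymptotic to a constant times $e^{-\beta E}$. Here $E=0$ for followers and $E=\max\{0,2s_jh_j\}$ for other spins. By (\ref{forest}), each $\Pi_m$ converges, and $a_m\sim A_me^{-\beta V_m}$ with $A_m>0$. The exponent $V_m$ is the smallest sum of the $E$'s over a forest with $m$ roots.

Let $m(u)$ be the smallest minimizer of $V_m+mu$, and let $m(\infty)=1$. This function is right continuous. On $(0,\infty)$ the minimizer is unique outside the finite set
\[
\cE=\Bigl\{\frac{V_m-V_{m'}}{m'-m}:\ m\ne m'\Bigr\}\cap(0,\infty).
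\]
Suppose that $t\to\infty$ and $T\ln t\to u\in[0,\infty]\setminus\cE$. Then the term $m(u)$ dominates $D(1/t)$. For $u=0$ this uses $t\to\infty$, which breaks ties in favour of the smallest $m$. Lemma~\ref{plateau} gives
\begin{equation}\label{step}
c(t)\longrightarrow F_J(u):=\lim_{\beta\to\infty}\sum_{x,y}\pi(x)\,x_0\,\Pi_{m(u)}(x,y)\,y_0 .
\end{equation}
Thus $F_J$ is a right continuous step function with jumps only in $\cE$. It vanishes for large $u$, because $s_0$ has mean zero under $\pi$.

By Bochner's theorem, $c(t)=\int\cos(\omega t)\,\sigma(d\omega)$ for a probability measure $\sigma$. Hence
\begin{equation}\label{laplace}
\hat c(\lambda):=\lambda\int_0^\infty e^{-\lambda t}c(t)\,dt=\int\frac{\lambda^2}{\lambda^2+\omega^2}\,\sigma(d\omega)
\end{equation}
lies in $[0,1]$ and is nondecreasing in $\lambda$. Lemma~\ref{plateau} also gives $\hat c(e^{-\beta u})\to F_J(u)$ for positive $u\notin\cE$. So $F_J$ is nonincreasing with values in $[0,1]$, although the chain is not reversible.

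\emph{Step 2: comparison with the infinite system.} Let $X_t$ be the restriction of the true process to $\Lambda$, and let $\cF_t$ be the history of the whole lattice. The intensities of $X_t$ differ from the reduced rates only for the flip of a follower $j$, and then by at most $e^{-2\beta g_j}$.

Let $k$ be the leader of $j$. If $J_{jk}s_js_k<0$, the flip of $j$ has $w\ge1$. Otherwise the reduced chain can produce the same change by flipping $k$, then $j$, then $k$ again. Since $k$ is not a follower, each of its flips has rate at least $\frac12e^{-2\beta\|k\|}$, and so $w\ge\frac14e^{-4\beta\|k\|}$. Lemma~\ref{stable} therefore applies with
\[
\delta=4\max_j e^{-2\beta(g_j-2\|k\|)},
\]
where $j$ runs over the followers in $\Lambda$. By (\ref{obey}), $\delta$ is exponentially small in $\beta$.

Put $t_*=\min\{t_w,e^{\beta^2}\}$. Over any interval of length at most $t_*$, the error in Lemma~\ref{stable} is $O(\beta^2\delta)=o(1)$. Also $T\ln t_*\to\infty$, so $e^{t_*\cL}-\Pi_1\to0$ by Step 1. Conditioning at time $t_2-t_*$ shows that the law of $X_{t_2}$ is $\pi+o(1)$. If $t_1-t_2\le t_*$, a second use of the lemma gives
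\begin{equation}\label{transfer}
\langle s_0(t_1)s_0(t_2)\rangle=c(t_1-t_2)+o(1).
\end{equation}
If $t_1-t_2>t_*$, conditioning at time $t_1-t_*$ shows that both correlations are $o(1)$. Hence (\ref{transfer}) holds uniformly in the initial state and in $t_1\ge t_2\ge t_w$.

\emph{Step 3: every barrier occurs.} Say that the origin is a \emph{star} if its $2d$ bonds are occupied and each neighbour $j$ obeys it, with $J_{0j}J_{j0}>0$. The origin then obeys nobody, so $\Lambda$ consists of the origin and its neighbours.

Let $\pm x^*$ be the two configurations in which all bonds at the origin are satisfied. The reduced chain leaves them at rate $\alpha=1/(1+e^{2\beta\|0\|})$. From any configuration it reaches one of them within unit time, with probability bounded below uniformly in $\beta$: it is enough that $s_0$ stays fixed while its followers align. Hence $\pi(\pm x^*)\to1/2$, and $c(t)\to1$ if $\alpha t\to0$.

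Moreover, from any start the chain is at $x^*$ at time $1/\alpha$ with probability bounded below. If it first reaches $-x^*$, it need only wait for one flip of $s_0$ and a realignment. By Doeblin's argument, $c(t)\to0$ if $\alpha t\to\infty$. For a star, therefore,
\begin{equation}\label{star}
F_J(u)=\mathbf 1_{\{u<2\|0\|\}} .
\end{equation}

\emph{Step 4: the disorder average.} By Lemma~\ref{finite} we can define $F=\overline{F_J}$. Given the occupied bonds, each element of $\cE$ is the value of one of countably many rational linear forms in finitely many couplings. Such a form either vanishes identically or has a density. So a fixed $u>0$ almost surely avoids $\cE$. By dominated convergence, $F$ is continuous on $[0,\infty]$ and $F(\infty)=0$.

For any $0\le u<u'$, the origin is a star with $u<2\|0\|<u'$ with positive probability, because the couplings have a positive density. Every $F_J$ is nonincreasing, so (\ref{star}) gives $F(u)>F(u')$.

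If (\ref{limit}) failed, it would fail along a sequence with $T\to0$ and $T\ln(t_1-t_2)\to u\in[0,\infty]$. Almost surely $u\notin\cE$. Then (\ref{step}) and (\ref{transfer}) give $\langle s_0(t_1)s_0(t_2)\rangle\to F_J(u)$. Dominated convergence and the continuity of $F$ give a contradiction.

The same argument applies after conditioning on the origin lying in the infinite cluster. This event is independent of $\tilde J$, and it has positive probability jointly with the occupation of all bonds at the origin, so stars still occur. \qed

\paragraph{Proof of Theorem~\ref{frozen}.}
By reversibility the autocorrelation of each sample is nonnegative. Let $G_\xi$ be the event that, inside the ball of radius $\xi$, an occupied path joins $0$ to a site $k$ at which one $|J_{kl}|$ exceeds the sum of the others by at least $u$. An infinite cluster almost surely contains such a site, so $\lim_{\xi\to\infty}P(G_\xi)\ge P_\infty$.

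At this site $|h_k|\ge u$ in every configuration. Its mean flip rate in equilibrium is $\langle1/(2\cosh^2\beta h_k)\rangle\le2e^{-2\beta u}$. So it flips before time $e^{\beta u}$ with probability at most $2e^{-\beta u}$.

For an occupied bond $(i,j)$, put $b=\langle s_is_j\rangle$. The product $s_is_j$ differs at times $0$ and $t$ with probability at most $1-|b|\le1-b^2$. Gaussian integration by parts, conditional on the bond being occupied, gives $\overline{1-b^2}=T\,\overline{J_{ij}b}\le T$.

Finally, $s_0$ is the product of $s_k$ and the variables $s_is_j$ along the path. If the ball contains $N_\xi$ bonds, it follows that for large $L$ and $t\le e^{\beta u}$,
\[
C(t)\ge P(G_\xi)-4e^{-\beta u}-2N_\xi T .
\]
Let $T\to0$ and then $\xi\to\infty$. \qed

\paragraph{Comments.}
Part of the result extends to the undiluted lattice $\Z^d$, where we do not control $\Lambda$. In any stationary state, each sample has a representation of the form (\ref{laplace}), so its transform is nondecreasing in $\lambda$. Steps 1--3 still apply whenever the origin is a star. With $\hat C$ defined as in (\ref{laplace}), we obtain
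\[
\liminf_{T\to0}\ \bigl[\hat C(e^{-u/T})-\hat C(e^{-u'/T})\bigr]>0\qquad\text{for all }0<u<u' .
\]
Thus the driven hypercubic model has a continuum of separated time scales in every dimension $d\ge2$, and simple scaling fails there too. We have not excluded that a finite part of its relaxation takes place on a single scale, so we do not obtain (\ref{exact}) for it.

The continuity of the couplings cannot be dropped. Let both $J^{(S)}$ and $J^{(NS)}$ be $\pm1$, as in~\cite{st}, and let $0<p<1$. With positive probability the origin belongs to an isolated pair with $J_{ij}=J_{ji}=J$, where $J=(1-2\epsilon+2\epsilon^2)^{-1/2}$. Put $\gamma=\tanh\beta J$. The autocorrelation of this pair is
\[
\tfrac12(1+\gamma)e^{-(1-\gamma)t}+\tfrac12(1-\gamma)e^{-(1+\gamma)t}.
\]
At $\lambda=1-\gamma$ it gives $\hat c(\lambda)-\hat c(\lambda/2)\to1/6$. All other samples contribute nonnegatively, so
\[
\hat C(\lambda)-\hat C(\lambda/2)=\lambda\int_0^\infty e^{-\lambda t}\,[C(t)-C(2t)]\,dt
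\]
stays away from zero. Hence (\ref{exact}) fails for these discrete couplings.

In the regime of Theorem~\ref{main}, three and four dimensions behave alike. The limit does not depend on the initial state, and each spin contributes a step function determined by finitely many couplings. The hierarchy of time scales therefore reflects a spread of local barriers. This shows that the signatures proposed in~\cite{bbk} and observed in~\cite{st} can hold exactly in a driven spin glass without any multiplicity of states. Whether they hold on the undiluted hypercubic lattice at fixed temperature as $\epsilon\to0$, the regime simulated in those papers, is not decided here.

\end{document}
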